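\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
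\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
We determine the eigenvalues of the logarithmic Dirichlet Laplacian of an arbitrary Ahlfors regular metric-measure space up to a bounded error, in terms of the volumes of balls. This identifies the times at which its heat semigroup is trace class. The proof shows that the operator is a bounded perturbation of a Haar multiplier, and hence that the Lipschitz functions are always a core. In general the error cannot be removed. However, on the limit set of every non-elementary convex cocompact Kleinian group, and on every strongly separated self-similar set, we prove that the eigenvalue counting function is asymptotic to a multiple of an exponential.
\end{abstract}

\title[The Weyl law for the logarithmic Dirichlet Laplacian]{The Weyl law for the\\ logarithmic Dirichlet Laplacian}
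\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Weyl's law expresses the growth of the eigenvalues of a compact Riemannian manifold through its dimension and volume. In this paper we establish its counterpart for the \emph{logarithmic Dirichlet Laplacian} of Gerontogiannis--Mesland \cite{GM}. Given a metric space $(X,d)$ with a finite Ahlfors $\delta$-regular measure $\mu$, this is the positive self-adjoint operator $\Delta$ on $L^2(X,\mu)$ with quadratic form
\[
\E(f,f)=\frac12\int_X\int_X\frac{|f(x)-f(y)|^2}{d(x,y)^\delta}\dd\mu(y)\dd\mu(x),
\]
defined on all $f\in L^2(X,\mu)$ for which the integral is finite.

The first main theorem of \cite{GM} states that $\Delta$ has compact resolvent and that its eigenvalues $0=\lambda_1\le\lambda_2\le\dots$ satisfy $\lambda_n\gtrsim\log n$. Thus the threshold
\[
t_0:=\inf\{t>0:\Tr e^{-t\Delta}<\infty\}
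\]
is finite. Gerontogiannis and Mesland ask for a Weyl law that determines $t_0$. Their examples suggest to them that $t_0$ is a topological invariant up to scaling, and that $e^{-t_0\Delta}$ is never trace class.

Sharp answers have been available where $\Delta$ can be diagonalised or compared with a classical operator. This is so on closed Riemannian manifolds by Goffeng--Usachev \cite{GU}, on intervals by Tuck \cite{T}, and on full shifts \cite{GM}. On topological Markov chains, Gerontogiannis--Goffeng--Mesland \cite{GGM} diagonalised $\Delta$ by Haar wavelets. The work closest to ours is that of Gerontogiannis--Goffeng \cite{GG}. For these chains they give a variational formula for the critical time. They also continue the heat traces of an associated operator on the Deaconu--Renault groupoid meromorphically, and prove a Weyl law for it when the underlying graph is regular. For general Ahlfors regular spaces, Boucher--\v{S}pakula \cite{BS} proved a logarithmic Sobolev inequality, but we know of no sharpening of the eigenvalue bound of \cite{GM}.

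Our Weyl law is formulated through the density of $\mu$ accumulated over all scales above $r$,
\[
V(x,r):=\delta\int_r^{\diam X}\frac{\mu(B(x,s))}{s^\delta}\frac{\dd s}{s},\qquad 0<r\le\diam X.
\]
Quotients of $V(x,r)$ by $\delta\log(1/r)$ are the averages that define the order-two densities of Bedford--Fisher \cite{BF}. For $\lambda\ge0$ let $\rho_\lambda(x)$ be the unique radius with $V(x,\rho_\lambda(x))=\lambda$, and put
\[
N(\lambda):=\#\{n:\lambda_n\le\lambda\},\qquad I(\lambda):=\int_X\rho_\lambda(x)^{-\delta}\dd\mu(x).
\]

\begin{mainthm}[see Theorem \ref{thm:weyl}]\label{thm:A}
On every Ahlfors regular metric-measure space, $N(\lambda)\simeq I(\lambda)$ for $\lambda\geq 0$. Equivalently, $\lambda_n=I^{-1}(n)+O(1)$. Moreover, for all $t>0$,
\[
\Tr e^{-t\Delta}\simeq t\int_X\int_0^{\diam X}e^{-tV(x,r)}r^{-\delta}\frac{\dd r}{r}\dd\mu(x),
\qquad\text{and}\qquad t_0=\limsup_{\lambda\to\infty}\frac{\log I(\lambda)}{\lambda}.
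\]
\end{mainthm}

We derive this from a description of the operator itself, obtained in Section \ref{sec:domain}. It also settles whether the singular integral formula for $\Delta$ determines $\Delta$, a question left open in \cite[Subsection 4.4]{GM}.

\begin{mainthm}[see Theorem \ref{thm:model} and Corollary \ref{cor:core}]\label{thm:B}
Up to a bounded operator, $\Delta$ is the Haar multiplier that acts on the wavelets of a dyadic cube of size $r$ around $x$ by the scalar $V(x,r)$. The Lipschitz functions are a core for $\Delta$.
\end{mainthm}

Theorem \ref{thm:A} has the following consequences, proved in Section \ref{sec:examples}. The functions $\log N$ that occur are, up to a bounded error, exactly the increasing bi-Lipschitz functions. So $\lambda_n/\log n$ need not converge and $e^{-t_0\Delta}$ can be trace class. The Euclidean disc has $N(\lambda)\simeq\lambda e^{\lambda/\pi}$ for large $\lambda$. A ball and a regular tetrahedron in $\R^3$ have different thresholds, so $t_0$ is not topological. This contrasts with the logarithmic Laplacian under exterior Dirichlet conditions, whose Weyl law, due to Laptev--Weth \cite{LW}, sees only the volume of the domain.

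One would like to replace the comparison in Theorem \ref{thm:A} by an asymptotic equality. That is false in general, already for full shifts. Our last theorem shows that an asymptotic law does hold for the limit sets that motivated \cite{GM}, and for Euclidean self-similar Cantor sets.

\begin{mainthm}[see Theorems \ref{thm:exact}, \ref{thm:selfsimilar} and \ref{thm:kleinian}]\label{thm:C}
Let $X$ be the limit set of a non-elementary convex cocompact Kleinian group with its Patterson--Sullivan measure, or a strongly separated self-similar subset of Euclidean space with its Hausdorff measure. Then there is $c\in(0,\infty)$ such that
\[
N(\lambda)\sim c\,e^{t_0\lambda}\qquad\text{as }\lambda\to\infty .
\]
The threshold $t_0$ is the unique time at which an explicit transfer operator has spectral radius one. Moreover, the eigenfunctions equidistribute on average to a measure $\nu$ with $\nu(B(x,r))\simeq e^{-t_0V(x,r)}$.
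\end{mainthm}

No arithmetic condition is imposed, so the middle-third Cantor set is included. This differs from the lattice and non-lattice dichotomy of Kigami--Lapidus \cite{KL} for Laplacians on self-similar sets. We do not obtain a closed formula for $c$ or an error term.

The proof of Theorem \ref{thm:B} is an almost orthogonality argument of Cotlar--Stein type, which compares $\Delta$ with the kind of operator known from the ultrametric case \cite{GM,GGM}. For Theorem \ref{thm:C} we follow the route from transfer operators to counting results of Parry--Pollicott \cite{PP} and Lalley \cite{La}. Two further steps are needed. In Section \ref{sec:heat} we show that local heat traces satisfy a transfer operator equation up to a holomorphic error, although no eigenbasis is available. In Section \ref{sec:examples} we exclude the lattice case using Euclidean geometry.

\section{Preliminaries}\label{sec:prelim}

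The notation $F\lesssim G$ means $F\le CG$ with a constant independent of the variables under discussion, and $F\simeq G$ means $F\lesssim G\lesssim F$. We use complex scalars, which does not affect the spectrum. Multiplication by $f$ is denoted by $\m_f$, and $C^\alpha(X)$ is the space of $\alpha$-H\"older functions with norm $\|\cdot\|_\alpha$, the sum of the supremum norm and the H\"older constant.

\subsection{Ahlfors regular metric-measure spaces}
Throughout, $\mu$ is a finite Borel measure on $(X,d)$ and there are $\delta,c_1,c_2>0$ with
\[
c_1r^\delta\le\mu(B(x,r))\le c_2r^\delta,\qquad x\in X,\ 0<r\le\diam X.
\]
Completing $X$ and extending $\mu$ by zero, we may assume that $X$ is compact. Replacing $(d,\mu)$ by $(ad,a^\delta\mu)$ changes neither $\Delta$ nor $I$, so we assume $\diam X=1$ until Section \ref{sec:examples}. Summing over annuli gives, for fixed $s>0$,
\begin{equation}\label{eq:annuli}
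\int_{B(x,r)}d(x,y)^{s-\delta}\dd\mu(y)\lesssim r^s,\qquad \int_{X\setminus B(x,r)}d(x,y)^{-s-\delta}\dd\mu(y)\lesssim r^{-s}.
\end{equation}
By \cite[Subsection 4.4]{GM}, every H\"older function $f$ lies in $\Dom\Delta$ and
\begin{equation}\label{eq:integral}
\Delta f(x)=\int_X\frac{f(x)-f(y)}{d(x,y)^\delta}\dd\mu(y).
\end{equation}

\begin{lemma}\label{lem:V}
For $x,y\in X$, $0<r\le r'\le1$ and $\lambda,s\ge0$ we have
\begin{enumerate}[(1)]
\item $\delta c_1\log(r'/r)\le V(x,r)-V(x,r')\le\delta c_2\log(r'/r)$;
\item $V(x,r)+\mu(X)=\int_X\max\{d(x,z),r\}^{-\delta}\dd\mu(z)$;
\item $|V(x,r)-V(y,r)|\lesssim d(x,y)/r$;
\item $e^{s/c_2}I(\lambda)\le I(\lambda+s)\le e^{s/c_1}I(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Ahlfors regularity and (2) is Fubini's theorem. By the mean value theorem, the integrands in (2) for $x$ and for $y$ differ by at most
\[
\delta\, d(x,y)\big(\max\{d(x,z),r\}^{-\delta-1}+\max\{d(y,z),r\}^{-\delta-1}\big),
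\]
so (3) follows from \eqref{eq:annuli}. Finally, (1) gives $s/c_2\le\delta\log(\rho_\lambda/\rho_{\lambda+s})\le s/c_1$, whence (4).
\end{proof}

\subsection{Dyadic cubes}
By Christ \cite[Theorem 11]{Ch}, there are $\theta\in(0,1)$, $\eta>0$ and finite families $\cD_k$, $k\ge0$, of disjoint open sets, with $\cD_0=\{X\}$, such that
\begin{enumerate}[(i)]
\item $\cD_k$ covers $X$ up to a $\mu$-null set, and each cube of $\cD_{k+1}$ lies in one cube of $\cD_k$, its parent;
\item each $Q\in\cD_k$ has diameter $\lesssim\theta^k$ and contains a ball of radius $\gtrsim\theta^k$;
\item $\mu\{x\in Q:d(x,X\setminus Q)\le s\theta^k\}\lesssim s^\eta\mu(Q)$ for $Q\in\cD_k$ and $s>0$.
\end{enumerate}
Cubes of different generations are regarded as different. Let $P_k$ be the orthogonal projection onto the functions that are constant on each cube of $\cD_k$. Put $H_k=P_{k+1}-P_k$, and $H_Q=\m_{1_Q}H_k$ for $Q\in\cD_k$. The $H_Q$ are the projections onto the spans of the Haar wavelets of the cubes. They are mutually orthogonal and sum to $1-P_0$.

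\subsection{Tools from spectral theory}
We write $\cS_p$ for the Schatten classes. The next estimate is standard; see \cite{GM2} for finer results of this kind.

\begin{lemma}\label{lem:schatten}
Let $\alpha>0$ and $p>\max\{2,\delta/\alpha\}$. An integral operator $K$ whose kernel is bounded in modulus by $d(x,y)^{\alpha-\delta}$ satisfies $\|K\|_{\cS_p}\lesssim1$.
\end{lemma}

\begin{proof}
Let $K_j$ be the part of $K$ with $e^{-j-1}<d(x,y)\le e^{-j}$. Schur's test gives $\|K_j\|\lesssim e^{-j\alpha}$, while $\|K_j\|_{\cS_2}^2\lesssim e^{j(\delta-2\alpha)}$. Hence $\|K_j\|_{\cS_p}^p\le\|K_j\|^{p-2}\|K_j\|_{\cS_2}^2\lesssim e^{-j(p\alpha-\delta)}$, and we can sum over $j$.
\end{proof}

In Section \ref{sec:heat} we also use four classical theorems.
\begin{itemize}
\item \emph{Hennion's theorem} \cite{He}. If a bounded operator $L$ on $C^\alpha(X)$ satisfies $\|L^nf\|_\alpha\le a_n\|f\|_\alpha+a_n'\|f\|_\infty$ for all $n$, then its essential spectral radius is at most $\liminf a_n^{1/n}$. Spectral points of larger modulus are eigenvalues.
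\item \emph{The analytic Fredholm theorem} \cite{GS}. A holomorphic family of Fredholm operators on a connected open set, invertible at one point, has a meromorphic inverse.
\item \emph{Landau's theorem} \cite[Chapter II]{W}. If $A$ is non-decreasing, then $\int e^{-t\lambda}\dd A(\lambda)$ is singular at its abscissa of convergence, when that is finite.
\item \emph{The Wiener--Ikehara theorem} \cite[Chapter III]{Ko}. If $A$ is non-decreasing, the same integral converges for $\re t>t_0>0$, and its difference with $a/(t-t_0)$ extends continuously to $\re t\ge t_0$, then $e^{-t_0\lambda}A(\lambda)\to a/t_0$.
\end{itemize}

\section{Analysis of the domain}\label{sec:domain}

In this section we compare $\Delta$ with a Haar multiplier, one scale at a time.

\subsection{The dyadic model}
For $Q\in\cD_k$ put $v(Q)=\inf_{x\in Q}V(x,\theta^k)$. By Lemma \ref{lem:V},
\begin{equation}\label{eq:vQ}
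v(Q)=V(x,\theta^k)+O(1)\quad\text{for }x\in Q,\qquad\text{and}\qquad v(Q)\simeq k.
\end{equation}
Let $D=\sum_Qv(Q)H_Q$, which is self-adjoint on its maximal domain.

\begin{thm}\label{thm:model}
We have $\Dom\Delta=\Dom D$, and $\Delta-D$ is bounded.
\end{thm}

\begin{proof}
For $j\ge0$ consider the kernel
\[
q_j(x,y)=\max\{d(x,y),\theta^{j+1}\}^{-\delta}-\max\{d(x,y),\theta^{j}\}^{-\delta}.
\]
It satisfies $0\le q_j\lesssim\theta^{-j\delta}$, it vanishes for $d(x,y)\ge\theta^j$, and its Lipschitz constant in each variable is $\lesssim\theta^{-j(\delta+1)}$. Let $A_j$ be the integral operator with kernel $q_j$, and put $a_j=A_j1=V(\cdot,\theta^{j+1})-V(\cdot,\theta^j)$. Define
\[
L_j=\m_{a_j}-A_j,\qquad M_j=\sum_{k\ge j}\m_{P_ka_j}H_k,\qquad R_j=L_j-M_j .
\]
These operators are self-adjoint, uniformly bounded and vanish on constants. Further, $M_j\ge0$ and
\[
\langle L_jf,f\rangle=\frac12\int_X\int_X|f(x)-f(y)|^2q_j(x,y)\dd\mu(y)\dd\mu(x)\geq 0.
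\]
We claim that, with $\epsilon=\min\{1,\eta/2\}$,
\begin{equation}\label{eq:decay}
\|R_jH_k\|\lesssim\theta^{\epsilon|j-k|},\qquad j,k\ge0.
\end{equation}

Suppose first that $k\ge j$. Then $R_jH_k=\m_{a_j-P_ka_j}H_k-A_j(1-P_k)H_k$. Lemma \ref{lem:V}(3) gives $\|a_j-P_ka_j\|_\infty\lesssim\theta^{k-j}$. The kernel of $A_j(1-P_k)$ is $q_j(x,y)$ minus the mean of $q_j(x,\cdot)$ over the cube of $\cD_k$ containing $y$. It is $O(\theta^{k-j}\theta^{-j\delta})$ and vanishes unless $d(x,y)\lesssim\theta^j$. Schur's test now gives \eqref{eq:decay}.

Suppose next that $k<j$, and let $f=H_kf$. Then $M_jf=0$, and $f$ takes a constant value $f_Q$ on each $Q\in\cD_{k+1}$. Only pairs of points in different cubes contribute to $\langle L_jf,f\rangle$, so property (iii) gives
\[
\|L_jf\|^2\le\|L_j\|\langle L_jf,f\rangle\lesssim\sum_{Q\in\cD_{k+1}}|f_Q|^2\mu\{x\in Q:d(x,X\setminus Q)\le\theta^j\}\lesssim\theta^{\eta(j-k)}\|f\|^2.
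\]
This proves \eqref{eq:decay}.

Since $R_j$ is self-adjoint, it follows that
\[
\|H_lR_jH_k\|\lesssim\theta^{\epsilon\max\{|j-k|,|j-l|\}}\le\theta^{\epsilon|j-k|/2}\,\theta^{\epsilon|k-l|/4}.
\]
Summing first over $j$ and then over $k,l$, we obtain
\begin{equation}\label{eq:sum}
\sum_j|\langle R_jf,f\rangle|\lesssim\sum_{k,l}\theta^{\epsilon|k-l|/4}\|H_kf\|\|H_lf\|\lesssim\|f\|^2,\qquad f\in L^2(X,\mu).
\end{equation}
On the other hand, $\sum_jq_j=d^{-\delta}-1$ off the diagonal. By monotone convergence, we have in $[0,\infty]$ the identities
\[
\sum_j\langle L_jf,f\rangle=\E(f,f)-\mu(X)\|f-P_0f\|^2,\qquad\sum_j\langle M_jf,f\rangle=\sum_Q\tilde v(Q)\|H_Qf\|^2 .
\]
Here $\tilde v(Q)$ is the mean of $V(\cdot,\theta^{k+1})$ over $Q\in\cD_k$, so $\tilde v(Q)=v(Q)+O(1)$. By \eqref{eq:sum}, the closed forms of $\Delta$ and $D$ have the same domain and differ by a bounded form. The theorem follows.
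\end{proof}

\subsection{Essential self-adjointness}

\begin{cor}\label{cor:core}
The domain of $\Delta$ consists of the $f\in L^2(X,\mu)$ with $\sum_kk^2\|H_kf\|^2<\infty$. The operator \eqref{eq:integral} is essentially self-adjoint on the Lipschitz functions.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm:model} and \eqref{eq:vQ}. The functions $1_Q$ span a core for $D$, so it suffices to approximate a fixed $1_Q$ in graph norm by Lipschitz functions. Put $f_j=\min\{1,\theta^{-j}d(\cdot,X\setminus Q)\}$. By (iii) we have $\|1_Q-f_j\|^2\lesssim\theta^{j\eta}$. For large $l$ we have $H_l1_Q=0$ and $\|H_lf_j\|\lesssim\theta^{l-j}$. Therefore
\[
\sum_ll^2\|H_l(1_Q-f_j)\|^2\lesssim j^2\theta^{j\eta}+\sum_{l>2j}l^2\theta^{2(l-j)}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Analysis of the counting function}\label{sec:counting}

The eigenvalues of $D$ can be counted by a stopping time. The function $v$ does not decrease from a cube to its children, and $v(X)=0$. So for $\lambda\ge0$ the cubes with $v(Q)\le\lambda$ form a finite tree. Let $\cF_\lambda$ be the family of cubes outside this tree whose parent belongs to it. The members of $\cF_\lambda$ are disjoint and cover $X$ up to a $\mu$-null set. By \eqref{eq:vQ} and Lemma \ref{lem:V}(1),
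\begin{equation}\label{eq:stopping}
V(x,\theta^k)=\lambda+O(1)\quad\text{and}\quad\rho_\lambda(x)\simeq\theta^k,\qquad x\in Q\in\cF_\lambda\cap\cD_k .
\end{equation}

\begin{thm}\label{thm:weyl}
For $\lambda\ge0$ we have $N(\lambda)\simeq\#\cF_\lambda\simeq I(\lambda)$, and $\lambda_n=I^{-1}(n)+O(1)$ as $n\to\infty$. Uniformly in $t>0$, and with both sides allowed to be infinite,
\begin{equation}\label{eq:trace}
\Tr e^{-t\Delta}\simeq t\int_X\int_0^1e^{-tV(x,r)}r^{-\delta}\frac{\dd r}{r}\dd\mu(x).
\end{equation}
Finally, $t_0=\limsup_{\lambda\to\infty}\lambda^{-1}\log I(\lambda)$, and $c_2^{-1}\le t_0\le c_1^{-1}$.
\end{thm}

\begin{proof}
The spectral subspace of $D$ for $[0,\lambda]$ is spanned by the constants and the ranges of the $H_Q$ with $v(Q)\le\lambda$. This is the space of functions that are constant on each member of $\cF_\lambda$, so it has dimension $\#\cF_\lambda$. By \eqref{eq:stopping}, each member of $\cF_\lambda$ contributes an amount $\simeq1$ to the integral $I(\lambda)$. Hence $\#\cF_\lambda\simeq I(\lambda)$.

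Let $b=\|\Delta-D\|$. The min-max principle gives $N(\lambda)\le\#\cF_{\lambda+b}$, and $N(\lambda)\ge\#\cF_{\lambda-b}$ for $\lambda\ge b$. Together with Lemma \ref{lem:V}(4) and $N(\lambda)\ge1$, this proves $N\simeq I$. From $N(\lambda_n-1)<n\le N(\lambda_n)$ we get $I(\lambda_n)\simeq n$, and so $\lambda_n=I^{-1}(n)+O(1)$, again by Lemma \ref{lem:V}(4). Lastly,
\[
\Tr e^{-t\Delta}=t\int_0^\infty e^{-t\lambda}N(\lambda)\dd\lambda\simeq t\int_0^\infty e^{-t\lambda}I(\lambda)\dd\lambda .
\]
Since $I$ is increasing, this gives the formula for $t_0$, and the bounds follow from Lemma \ref{lem:V}(4). For \eqref{eq:trace}, insert the definition of $I$ and substitute $\lambda=V(x,r)$, for which $|\dd\lambda/\dd r|\simeq r^{-1}$.
\end{proof}

\section{Analysis of the heat trace}\label{sec:heat}

We now pass from comparison to asymptotics, for spaces with enough local symmetry. Fix an orthonormal eigenbasis $(\varphi_n)$ of $\Delta$. For $\re t>t_0$ define the complex measure $\nu_t$ and its total mass $Z(t)$ by
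\[
\nu_t(f)=\Tr(\m_fe^{-t\Delta})=\sum_ne^{-t\lambda_n}\int_Xf|\varphi_n|^2\dd\mu,\qquad Z(t)=\nu_t(1).
\]

\subsection{Conformal charts}

\begin{definition}
A \emph{chart} is a homeomorphism $T:U\to TU$ between open subsets of $X$, with a function $|T'|:U\to(0,\infty)$, satisfying two conditions. First, $\mu(TA)=\int_A|T'|^\delta\dd\mu$ for all Borel sets $A\subset U$. Second, for every compact $F\subset U$ there is $\alpha\in(0,1]$ with
\begin{equation}\label{eq:chart}
\frac{d(Tx,Ty)}{d(x,y)}=|T'(x)|+O(d(x,y)^\alpha),\qquad x\ne y\in F.
\end{equation}
\end{definition}

Interchanging $x$ and $y$ shows that $|T'|$ is H\"older on $F$, and then that $T$ is bi-Lipschitz on $F$. Restrictions, inverses and compositions of charts are charts.

\begin{lemma}\label{lem:cocycle}
For every chart $T$ there is a locally H\"older function $W_T:U\to\R$ such that, uniformly on any compact subset of $U$ and for some $\alpha>0$,
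\begin{equation}\label{eq:Wdef}
V(x,r)-V(Tx,|T'(x)|r)=W_T(x)+O(r^\alpha)\qquad\text{as }r\to0.
\end{equation}
We have $W_{S\circ T}=W_T+W_S\circ T$. If $U'$ is open and $x\in U'\subset\overline{U'}\subset U$, then
\begin{multline}\label{eq:W}
W_T(x)=\int_{X\setminus U'}\frac{\dd\mu(y)}{d(x,y)^\delta}-\int_{X\setminus TU'}\frac{\dd\mu(z)}{d(Tx,z)^\delta}\\
+\int_{U'}\left(\frac1{d(x,y)^\delta}-\frac{|T'(y)|^\delta}{d(Tx,Ty)^\delta}\right)\dd\mu(y).
\end{multline}
\end{lemma}

\begin{proof}
Let $x$ range over a compact subset of $U'$ and let $r$ be small. By Lemma \ref{lem:V}(2) and a change of variables, the left side of \eqref{eq:Wdef} equals the first two terms of \eqref{eq:W} plus
\[
\int_{U'}\left(\frac1{\max\{d(x,y),r\}^\delta}-\frac{|T'(y)|^\delta}{\max\{d(Tx,Ty),|T'(x)|r\}^\delta}\right)\dd\mu(y).
\]
By \eqref{eq:chart} the integrand is $O(d(x,y)^{\alpha-\delta})$ uniformly in $r\ge0$. It does not depend on $r$ when $d(x,y)\ge Cr$. So \eqref{eq:Wdef} and \eqref{eq:W} follow from \eqref{eq:annuli}.

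By Lemma \ref{lem:V}, the left side of \eqref{eq:Wdef} changes by $O(d(x,x')/r+d(x,x')^\alpha)$ when $x$ is replaced by $x'$. Taking $r\simeq d(x,x')^{1/2}$ shows that $W_T$ is locally H\"older. The cocycle identity is immediate from \eqref{eq:Wdef}.
\end{proof}

The next proposition says that a chart shifts the high-energy spectrum of $\Delta$ by $W_T$, with a power saving in the error. Functions transported by a chart are extended by zero.

\begin{prop}\label{prop:key}
Let $T:U\to TU$ be a chart and $\chi$ a real Lipschitz function with compact support in $U$. There is $t_1<t_0$ such that the functional
\[
f\longmapsto\nu_t(\chi^2f)-\nu_t\big((\chi^2e^{-tW_T}f)\circ T^{-1}\big)
\]
extends to a holomorphic function of $t$ on $\re t>t_1$, with values in $C(X)^*$.
\end{prop}

\begin{proof}
Write $W=W_T$ and $F=\supp\chi$. Choose an open $U'\supset F$ with closure in $U$, and $\alpha$ such that \eqref{eq:chart} holds and $W$ is $\alpha$-H\"older on $\overline{U'}$. Fix $p>\max\{2,\delta/\alpha\}$ and let $p'$ be its conjugate exponent. For $\psi\in C^\alpha(X)$ supported in $F$, put $h=\psi|T'|^{\delta/2}$ and define a bounded operator on $L^2(X,\mu)$ by $J_\psi f=h\cdot(f\circ T)$.

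If $f$ is Lipschitz, then $J_\psi f$ is H\"older. We apply \eqref{eq:integral} to both functions, substitute $z=Ty$ on $TU'$ and use \eqref{eq:W}. This gives
\begin{equation}\label{eq:intertwine}
\Delta J_\psi f-J_\psi\Delta f=J_{\psi W}f+K_\psi f,
\end{equation}
where
\[
K_\psi f(x)=\int_{U'}\left(\frac{h(x)|T'(y)|^\delta}{d(Tx,Ty)^\delta}-\frac{h(y)}{d(x,y)^\delta}\right)f(Ty)\dd\mu(y)+h(x)\int_{X\setminus TU'}\frac{f(z)}{d(Tx,z)^\delta}\dd\mu(z).
\]
Terms containing $h(x)$ are read as zero for $x\notin F$. The kernel in parentheses is $O(\|\psi\|_\alpha d(x,y)^{\alpha-\delta})$, and the second kernel is $O(\|\psi\|_\infty)$. Lemma \ref{lem:schatten} therefore gives $\|K_\psi\|_{\cS_p}\lesssim\|\psi\|_\alpha$. By Corollary \ref{cor:core}, $J_\psi$ preserves $\Dom\Delta$ and \eqref{eq:intertwine} holds on all of $\Dom\Delta$.

For $\re t>0$ and $u\in[0,1]$ put $\psi_u=\chi e^{-(1-u)tW}$ and $G(u)=e^{-ut\Delta}J_{\psi_u}e^{-(1-u)t\Delta}$. This function is strongly continuous, and \eqref{eq:intertwine} shows that on $(0,1)$
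\[
G'(u)=-t\,e^{-ut\Delta}K_{\psi_u}e^{-(1-u)t\Delta}.
\]
H\"older's inequality for Schatten norms, with exponents $p'/u$, $p$ and $p'/(1-u)$, yields
\[
\|G'(u)\|_{\cS_1}\le|t|\,Z(p'\re t)^{1/p'}\|K_{\psi_u}\|_{\cS_p}.
\]
Consequently the holomorphic operator function
\[
E(t):=G(1)-G(0)=e^{-t\Delta}J_\chi-\m_{e^{-tW}}J_\chi e^{-t\Delta}
\]
is locally bounded in trace norm on $\re t>t_1:=t_0/p'$. Note that $t_1<t_0$, since $t_0>0$. So $f\mapsto\Tr(J_\chi^*\m_fE(t))$ is holomorphic on this half-plane with values in $C(X)^*$. For $\re t>t_0$ it equals the functional in the statement, because $J_\chi J_\chi^*=\m_{\chi^2}$ and $J_\chi^*\m_\phi J_\chi=\m_{(\chi^2\phi)\circ T^{-1}}$.
\end{proof}

\subsection{Transfer operators}
The first condition below is modelled on Sullivan's expansion property \cite{Su2}.

\begin{definition}
The space $X$ is \emph{conformally self-similar} if for every $x\in X$ there is a chart with $|T'(x)|>1$. It is \emph{minimal} if for every $x$ the set of its images under all charts is dense. It is \emph{lattice} if there are a real $\tau\ne0$ and a continuous function $g$ on $X$ with $|g|=1$ such that
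\begin{equation}\label{eq:lattice}
g\circ T=e^{\ii\tau W_T}g\qquad\text{on the domain of every chart }T.
\end{equation}
\end{definition}

For the rest of this section $X$ is conformally self-similar. By compactness we can choose finitely many charts $T_i:U_i\to T_iU_i$ whose domains cover $X$, and constants $\kappa\in(0,1)$ and $\alpha>0$, with the following properties. Each $T_i^{-1}$ is $\kappa$-Lipschitz, the estimate \eqref{eq:chart} holds on all of $U_i$, and $W_i:=W_{T_i}$ is $\alpha$-H\"older on $U_i$. Take real Lipschitz functions $\chi_i$ with compact supports $F_i\subset U_i$ and $\sum_i\chi_i^2=1$. Fix $\varepsilon>0$ such that $B(x,\varepsilon)\subset U_i$ and $B(T_ix,\varepsilon)\subset T_iU_i$ for all $x\in F_i$.

A word $w=i_1\dots i_n$ is \emph{admissible at} $x$ if the points $x_0=x$ and $x_k=T_{i_k}x_{k-1}$ satisfy $x_{k-1}\in F_{i_k}$ for $1\le k\le n$. Every point has an infinite admissible word. We write $T_w=T_{i_n}\circ\dots\circ T_{i_1}$, $W_w=W_{T_w}$ and $r_w(x)=|T_w'(x)|^{-1}$, so that $e^{-Cn}\le r_w(x)\le\kappa^n$.

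\begin{lemma}\label{lem:distortion}
Let $w$ be admissible at $x$ and have length $n$. Put $r=r_w(x)$ and $B_w=B(T_wx,\varepsilon)$. With constants independent of $x$ and $w$,
\begin{enumerate}[(1)]
\item $T_w^{-1}$ is defined and $\kappa^n$-Lipschitz on $B_w$, and $W_w\circ T_w^{-1}$ has bounded $\alpha$-H\"older constant there;
\item $B(x,cr)\subset T_w^{-1}B_w\subset B(x,r/c)$ for some $c>0$;
\item $W_w=V(x,r)+O(1)$ on $T_w^{-1}B_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, the successive inverse branches map $B_w$ into $B(x_k,\kappa^{n-k}\varepsilon)$. Part (1) follows from the cocycle identity by summing a geometric series.

For (2), follow the orbit $y_k$ of a point $y$ under the same charts. If $d(x_j,y_j)<\varepsilon$ for all $j<k$, then $y_k$ is defined and $d(x_j,y_j)\le\kappa^{k-1-j}\varepsilon$ for $j<k$. Multiplying the estimates \eqref{eq:chart} gives
\[
d(x_k,y_k)\simeq|T'_{i_1\dots i_k}(x)|\,d(x,y).
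\]
For $y\in T_w^{-1}B_w$ we take $k=n$ and get $d(x,y)\lesssim r$. For any other $y$ we take the first $k\le n$ with $d(x_k,y_k)\ge\varepsilon$ and get $d(x,y)\gtrsim r$.

For (3), fix a small $s>0$ and put $s_k=sr|T'_{i_1\dots i_k}(x)|\le s\kappa^{n-k}$. By \eqref{eq:Wdef},
\[
W_{i_k}(x_{k-1})=V(x_{k-1},s_{k-1})-V(x_k,s_k)+O(\kappa^{\alpha(n-k)}).
\]
The sum telescopes to $W_w(x)=V(x,r)+O(1)$, and (1) extends this to $T_w^{-1}B_w$.
\end{proof}

The \emph{transfer operator}
\[
\cL_tf=\sum_i(\chi_i^2e^{-tW_i}f)\circ T_i^{-1}
\]
is an entire function of $t$ with values in the bounded operators on $C^\alpha(X)$. For real $\sigma$ let $\beta(\sigma)=\lim_n\|\cL_\sigma^n1\|_\infty^{1/n}$ be its spectral radius on $C(X)$.

\begin{thm}\label{thm:mero}
Let $X$ be conformally self-similar. There is $t_2<t_0$ such that, for every $f\in C^\alpha(X)$, the function $\nu_t(f)$ extends meromorphically to $\re t>t_2$. The function $Z$ has a pole at $t_0$, so $e^{-t_0\Delta}$ is not trace class. Moreover, $t_0$ is the unique solution of $\beta(t)=1$.
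\end{thm}

\begin{proof}
Put $\chi_w(x)=\prod_k\chi_{i_k}(x_{k-1})$ if $w$ is admissible at $x$, and $\chi_w(x)=0$ otherwise. Then $\sum_{|w|=n}\chi_w^2=1$ and
\[
\cL_t^nf=\sum_{|w|=n}G_w\cdot(f\circ T_w^{-1}),\qquad G_w=(\chi_w^2e^{-tW_w})\circ T_w^{-1}\in C^\alpha(X).
\]
Lemmas \ref{lem:distortion}(3) and \ref{lem:V}(1) give $C^{-1}n-C\le W_w\le Cn$ wherever $\chi_w\neq0$. Hence $\beta$ is positive, continuous and strictly decreasing.

Let $\sigma=\re t$, so that $\sum_w|G_w|=\cL_\sigma^n1$. If $G_w(y)\ne0$ and $d(y,y')<\varepsilon$, then $T_w^{-1}y'$ is defined and lies within $\kappa^nd(y,y')$ of $T_w^{-1}y$. The remaining contributions to $\cL_t^nf(y)-\cL_t^nf(y')$ are bounded by $\sum_w|G_w(y)-G_w(y')|\,\|f\|_\infty$. It follows that
\[
\|\cL_t^nf\|_\alpha\le\kappa^{n\alpha}\|\cL_\sigma^n1\|_\infty\|f\|_\alpha+C_{n,t}\|f\|_\infty .
\]
By Hennion's theorem, the essential spectral radius of $\cL_t$ on $C^\alpha(X)$ is at most $\kappa^\alpha\beta(\sigma)$. Its eigenvalues have modulus at most $\beta(\sigma)$, and hence so does its whole spectrum.

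For $t=\sigma$ real, the spectral radius on $C^\alpha(X)$ is also at least $\beta(\sigma)$. So $\cL_\sigma$ has an eigenfunction $\phi$ whose eigenvalue has modulus $\beta(\sigma)$. If $\sigma>t_0$, then Lemma \ref{lem:distortion}(3), Lemma \ref{lem:V}(1) and \eqref{eq:trace} give, uniformly in $n$,
\begin{align*}
\beta(\sigma)^n\frac{\|\phi\|_{L^1}}{\|\phi\|_\infty}\le\int_X\cL_\sigma^n1\dd\mu&=\int_X\sum_{|w|=n}\chi_w^2e^{-\sigma W_w}r_w^{-\delta}\dd\mu\\
&\lesssim\int_X\sup_{0<r\le1}e^{-\sigma V(x,r)}r^{-\delta}\dd\mu(x)\lesssim Z(\sigma)<\infty .
\end{align*}
Thus $\beta(t_0)\le1$, and $\beta(\sigma)<1$ for $\sigma>t_0$. We conclude that $1-\cL_t$ is invertible for $\re t>t_0$ and Fredholm on a strictly larger half-plane. Its inverse is meromorphic there.

Summing Proposition \ref{prop:key} over $i$ shows that $\mathcal R_t:=\nu_t\circ(1-\cL_t)$ is holomorphic on a half-plane containing $t_0$. Hence
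\[
\nu_t(f)=\mathcal R_t\big((1-\cL_t)^{-1}f\big)
\]
is the required continuation. By Landau's theorem, $Z$ has a pole at $t_0$. Therefore $1-\cL_{t_0}$ is not invertible, which forces $\beta(t_0)=1$.
\end{proof}

\subsection{Eigenvalue asymptotics}
Let $\ell$ be the order of the pole of $Z$ at $t_0$. For real $t>t_0$ the measure $\nu_t$ is positive with mass $Z(t)$. So by Theorem \ref{thm:mero} the weak$^*$ limit
\[
\nu:=\lim_{t\downarrow t_0}(t-t_0)^\ell\nu_t
\]
exists and is a non-zero positive measure. This is a spectral version of Patterson's construction; compare \cite{GG}. Multiply the functional in Proposition \ref{prop:key} by $(t-t_0)^\ell$ and let $t\downarrow t_0$. Since $\chi$ is arbitrary, we obtain
\begin{equation}\label{eq:conformal}
\nu(TA)=\int_Ae^{t_0W_T}\dd\nu
\end{equation}
for every chart $T$ and every Borel subset $A$ of its domain.

\begin{thm}\label{thm:exact}
Let $X$ be conformally self-similar and minimal. Then
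\begin{equation}\label{eq:gibbs}
\nu(B(x,r))\simeq e^{-t_0V(x,r)},\qquad x\in X,\ 0<r\le1,
\end{equation}
and $N(\lambda)\simeq e^{t_0\lambda}$. If moreover $X$ is not lattice, then for every $f\in C(X)$,
\begin{equation}\label{eq:local}
\lim_{\lambda\to\infty}e^{-t_0\lambda}\sum_{\lambda_n\le\lambda}\int_Xf|\varphi_n|^2\dd\mu=\frac{\nu(f)}{t_0}.
\end{equation}
In particular, $N(\lambda)\sim t_0^{-1}\nu(X)e^{t_0\lambda}$.
\end{thm}

\begin{proof}
By \eqref{eq:conformal} the support of $\nu$ is invariant under all charts, so it is all of $X$. By compactness, $\nu(B(y,\varepsilon))\simeq1$ uniformly in $y$. Given $x$, let $w(n)$ be the initial segments of an infinite word admissible at $x$, and put $r_n=r_{w(n)}(x)$. Lemma \ref{lem:distortion} and \eqref{eq:conformal} give
\[
\nu(B(x,cr_n))\lesssim e^{-t_0V(x,r_n)}\lesssim\nu(B(x,r_n/c)).
\]
Since $r_n\to0$ and $r_{n+1}\simeq r_n$, Lemma \ref{lem:V}(1) yields \eqref{eq:gibbs}. In particular $\nu$ is doubling.

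By \eqref{eq:stopping} and \eqref{eq:gibbs}, each $Q\in\cF_\lambda$ contains a ball of $\nu$-measure $\simeq e^{-t_0\lambda}$, and its closure lies in another such ball. The inner balls are disjoint and the outer balls cover $X$. So $\#\cF_\lambda\simeq e^{t_0\lambda}$, and Theorem \ref{thm:weyl} gives $N(\lambda)\simeq e^{t_0\lambda}$. It follows that $Z(t)\simeq(t-t_0)^{-1}$ as $t\downarrow t_0$, that is, $\ell=1$.

Now let $\tau\ne0$ be real. We have $|\nu_{\sigma+\ii\tau}(f)|\le\nu_\sigma(|f|)$ for $\sigma>t_0$. Hence, for $f\in C^\alpha(X)$, any pole of $\nu_t(f)$ at $t_0+\ii\tau$ is simple, with residue bounded by $\nu(|f|)$. The residue is therefore $\int fg\dd\nu$ for some $g\in L^\infty(\nu)$. Taking residues in Proposition \ref{prop:key} and using \eqref{eq:conformal}, we see that \eqref{eq:lattice} holds $\nu$-almost everywhere for each chart. We show that $X$ is lattice if $g\neq0$, by the density argument familiar from Liv\v{s}ic theory.

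As $\nu$ is doubling, $g$ has a Lebesgue point $x$ with $g(x)\ne0$. Take $w=w(n)$ as above. Along a subsequence the points $T_wx$ converge, so the balls $B_w$ contain a fixed ball $B$. By \eqref{eq:conformal}, \eqref{eq:gibbs} and Lemma \ref{lem:distortion},
\begin{align*}
\int_B\big|g-g(x)e^{\ii\tau W_w\circ T_w^{-1}}\big|\dd\nu&=\int_{T_w^{-1}B}|g-g(x)|\,e^{t_0W_w}\dd\nu\\
&\lesssim\frac1{\nu(B(x,r_n/c))}\int_{B(x,r_n/c)}|g-g(x)|\dd\nu\longrightarrow0.
\end{align*}
The functions $e^{\ii\tau W_w\circ T_w^{-1}}$ are equicontinuous on $B$. By the Arzel\`a--Ascoli theorem, $g$ agrees almost everywhere on $B$ with a continuous function of constant modulus $|g(x)|$. Every point is mapped into $B$ by some chart, so \eqref{eq:lattice} shows that the same is true near every point. Since $\nu$ has full support, these local versions agree on overlaps, and the resulting continuous function satisfies \eqref{eq:lattice} everywhere. After division by $|g(x)|$, it shows that $X$ is lattice.

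Thus, if $X$ is not lattice, $t_0$ is the only possible pole of $\nu_t(f)$ on the line $\re t=t_0$. The Wiener--Ikehara theorem gives \eqref{eq:local} for $0\le f\in C^\alpha(X)$. The general case follows by linearity and uniform approximation.
\end{proof}

\section{Examples}\label{sec:examples}

The first two subsections show that neither hypothesis, minimal or non-lattice, can be dropped from Theorem \ref{thm:exact}, and that Theorem \ref{thm:weyl} is optimal among all Ahlfors regular spaces. The last two prove Theorem \ref{thm:C}. We no longer normalise the diameter; note that \eqref{eq:W} is invariant under the rescaling of Section \ref{sec:prelim}.

\subsection{Cantor sets with prescribed spectrum}
On the full shift with $M$ symbols, $N(\lambda)$ jumps by a factor $M$ infinitely often \cite[Subsection 5.2]{GM}. Hence it is not asymptotic to any continuous function, although this space is conformally self-similar and minimal. Varying the metric produces every growth that Lemma \ref{lem:V}(4) allows.

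\begin{prop}\label{prop:profile}
Let $\Phi$ be an increasing bi-Lipschitz bijection of $[0,\infty)$. There is an Ahlfors $1$-regular ultrametric Cantor set with $N(\lambda)\simeq e^{\Phi(\lambda)}$. Conversely, the counting function of every Ahlfors regular space is of this form.
\end{prop}

\begin{proof}
For the converse take $\Phi=\log(I/I(0))$. Given $\Phi$, with bi-Lipschitz constant $L$, choose an integer $M>L^2$ and put
\[
b_k=\frac{\Phi^{-1}((k+1)\log M)-\Phi^{-1}(k\log M)}{1-M^{-1}},\qquad r_k=\frac{M^{-k}}{b_k}.
\]
Then $r_k$ is decreasing and $r_k\simeq M^{-k}$. Give $\{1,\dots,M\}^{\mathbb N}$ the uniform Bernoulli measure, and let $d(x,y)=r_k$ when the longest common prefix of $x$ and $y$ has length $k$. This space is Ahlfors $1$-regular. By Lemma \ref{lem:V}(2),
\[
V(x,r_k)=(1-M^{-1})\sum_{j<k}b_j+O(1)=\Phi^{-1}(k\log M)+O(1).
\]
Hence $\rho_\lambda(x)^{-1}\simeq e^{\Phi(\lambda)}$, and Theorem \ref{thm:weyl} applies.
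\end{proof}

For $\Phi(\lambda)=\lambda-2\log(1+\lambda/4)$ we get $t_0=1$ and $\Tr e^{-t_0\Delta}<\infty$. If $\Phi(\lambda)/\lambda$ has no limit, then neither has $\lambda_n/\log n$.

\subsection{Balls and polyhedra}
Here the metric is Euclidean and the measure is Lebesgue measure. Let $\omega_n$ be the volume of the unit ball of $\R^n$.

\begin{prop}\label{prop:ball}
On the closed unit ball of $\R^n$ we have, for $\lambda\ge1$,
\[
N(\lambda)\simeq\begin{cases}e^{\lambda/2},&n=1,\\ \lambda e^{\lambda/\pi},&n=2,\\ \exp\big(\frac{2(n-1)}{n\omega_n}\lambda\big),&n\ge3.\end{cases}
\]
On a convex polyhedron in $\R^3$ with a dihedral angle $\vartheta$ we have $t_0\ge1/(2\vartheta)$.
\end{prop}

\begin{proof}
Let $s=1-|x|$. The ratio $\mu(B(x,u))/u^n$ equals $\omega_n$ for $u\le s$, and $\omega_n/2+O(s/u+u)$ for $u>s$. Hence
\[
V(x,r)=n\omega_n\log\frac1r-\frac{n\omega_n}2\log\frac1{\max\{s,r\}}+O(1).
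\]
With $s_\lambda=e^{-2\lambda/(n\omega_n)}$, this gives $\rho_\lambda(x)^{-n}\simeq e^{\lambda/\omega_n}\max\{s,s_\lambda\}^{-n/2}$. Integrating in $s$ proves the first claim.

For $x$ on an edge of angle $\vartheta$ we have $\mu(B(x,u))\le\frac23\vartheta u^3$, so $V(x,r)\le2\vartheta\log(1/r)+O(1)$. By Lemma \ref{lem:V}(3) this persists within distance $r$ of the edge, on a set of volume $\gtrsim r^2$. Taking $r=e^{-\lambda/(2\vartheta)}$ gives $I(\lambda)\gtrsim r^{-1}$.
\end{proof}

So the ball in $\R^3$ has $t_0=1/\pi$, while a regular tetrahedron has $t_0>1/\pi$. The disc is conformally self-similar, by dilations at interior points and M\"obius automorphisms at boundary points. It is not minimal, and its counting function is not comparable to an exponential.

\subsection{Self-similar sets}
Let $S_i=r_iO_i(\cdot-p_i)+p_i$ be at least two, and finitely many, contracting similarities of $\R^m$, with $O_i$ orthogonal. Assume that the pieces $S_iX$ of their attractor $X$ are disjoint. Then $\mu=\cH^\delta|_X$ is Ahlfors regular, where $\delta=\dim_H X$. The maps $S_i$ and their inverses are charts, so $X$ is conformally self-similar and minimal. By \eqref{eq:W}, the chart $S_i^{-1}$ has cocycle
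\[
W(x)=\int_{X\setminus S_iX}|x-y|^{-\delta}\dd\mu(y),\qquad x\in S_iX.
\]
Theorem \ref{thm:mero} says that $t_0$ is the zero of the topological pressure of $-tW$.

\begin{thm}\label{thm:selfsimilar}
A strongly separated self-similar set is not lattice. Hence $N(\lambda)\sim ce^{t_0\lambda}$ for some $c>0$.
\end{thm}

\begin{proof}
We may assume that $X$ affinely spans $\R^m$. Suppose that \eqref{eq:lattice} holds and fix $x_0\in X$. For $i=1,2$ let $Y_i=\bigcup_{k\ge0}S_i^{-k}X$. The set $Y_i\setminus X$ is the disjoint union of the compact sets $S_i^{-k}(X\setminus S_iX)$, $k\ge1$. These have measure $\simeq r_i^{-k\delta}$ and distance $\simeq r_i^{-k}$ from $X$. So $Y_i$ and $Y_i\setminus X$ are closed, and
\[
h_i(x)=\int_{Y_i\setminus X}\big(|x-y|^{-\delta}-|x_0-y|^{-\delta}\big)\dd\cH^\delta(y)
\]
is real analytic on the complement of $Y_i\setminus X$. By \eqref{eq:W}, $W_{S_i^k}(x_0)-W_{S_i^k}(x)\to h_i(x)$ for $x\in X$ as $k\to\infty$. Since $g\circ S_i^k$ tends to a constant, \eqref{eq:lattice} gives $g(x)/g(x_0)=e^{\ii\tau h_i(x)}$ for $i=1,2$. Thus $h=h_1-h_2$ maps $X$ into $(2\pi/\tau)\mathbb Z$, and so vanishes on a cylinder $X'=S_{i_1}\cdots S_{i_n}X$ containing $x_0$.

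Arbitrarily near each of its points, $X'$ contains the vertices of arbitrarily small similar copies of one non-degenerate simplex. Hence a $C^1$ function that vanishes on $X'$ has zero gradient on $X'$. By induction, all derivatives of $h$ vanish at $x_0$.

We deduce that $Y_1=Y_2$. Let first $m\ge2$. The closed set $E=(Y_1\cup Y_2)\setminus X$ is a countable union of compact zero-dimensional sets, so its complement is dense and connected \cite[Theorems II 2 and IV 4]{HW}. Therefore $h=0$ off $E$. If $y_0\in Y_1\setminus Y_2$, then $h_2$ is bounded near $y_0$, while $h_1(x)\to\infty$ as $x\to y_0$ by Fatou's lemma and Ahlfors regularity. This is impossible, and the case $y_0\in Y_2\setminus Y_1$ is symmetric. If $m=1$, put $\sigma=\cH^\delta|_{Y_1}-\cH^\delta|_{Y_2}$. The vanishing of $h^{(k)}(x_0)$ says that
\[
\int(y-x_0)^{-k}|y-x_0|^{-\delta}\dd\sigma(y)=0,\qquad k\ge1.
\]
The Weierstrass theorem in the bounded variable $(y-x_0)^{-1}$ gives $\sigma=0$, and again $Y_1=Y_2$.

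The closed set $Y=Y_1=Y_2$ is invariant under $S_1^{\pm1}$ and $S_2^{\pm1}$. For infinitely many pairs $(k,l)$ the triple $(r_1^kr_2^{-l},O_1^k,O_2^l)$ lies in a fixed compact set. Taking differences along a convergent subsequence, we find $k,l\to\infty$ for which it tends to $(1,1,1)$. Then $S_1^kS_2^{-l}$ converges to the translation by $p_1-p_2\ne0$, which therefore maps $Y$ into itself. Conjugating by powers of $S_1$, we obtain arbitrarily small $u\neq0$ with $Y+u\subset Y$. As $X$ has positive distance from $Y\setminus X$, this gives $X+u\subset X$, contradicting compactness.
\end{proof}

\subsection{Limit sets of Kleinian groups}
Let $\Gamma$ be a non-elementary convex cocompact group of M\"obius transformations of $\mathbb S^n$. Give its limit set $\Lambda$ the chordal metric and the Patterson--Sullivan measure $\mu$. We use the following facts. The measure $\mu$ is Ahlfors $\delta$-regular and is a multiple of $\cH^\delta|_\Lambda$ \cite{Su1}. The closure of every $\Gamma$-orbit contains $\Lambda$, and every $x\in\Lambda$ has $|\gamma'(x)|>1$ for some $\gamma\in\Gamma$ \cite{Su2}. If $\Lambda$ is a proper subset of an invariant round $m$-sphere, then $\delta<m$ \cite{Tu}. In particular, the elements of $\Gamma$ are charts, and $\Lambda$ is conformally self-similar and minimal.

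\begin{thm}\label{thm:kleinian}
The limit set $\Lambda$ is not lattice. Hence $N(\lambda)\sim ce^{t_0\lambda}$ for some $c>0$.
\end{thm}

\begin{proof}
Suppose that \eqref{eq:lattice} holds. Let $\Sigma$ be the smallest round sphere containing $\Lambda$, and let $m\ge1$ be its dimension.

If $\Lambda=\Sigma$, then every M\"obius transformation of $\Sigma$ is a chart, and $\mu(B(x,s))/s^m$ tends to a constant $\Theta>0$ as $s\to0$. For each $a>0$ there is such a chart with $Tx=x$ and $|T'(x)|=a$. By \eqref{eq:Wdef} it has $W_T(x)=m\Theta\log a$. Then \eqref{eq:lattice} at $x$ forces $\tau=0$, a contradiction.

So let $\Lambda\ne\Sigma$, whence $\delta<m$. Let $\pi$ be a stereographic projection of $\Sigma$ from a point outside $\Lambda$, and give $\pi\Lambda$ the same multiple of Hausdorff measure. The limit in \eqref{eq:Wdef} and the cocycle identity apply equally to conformal maps between two spaces. Thus $(ge^{\ii\tau W_\pi})\circ\pi^{-1}$ satisfies \eqref{eq:lattice} on $\pi\Lambda$. We may therefore assume that $\Lambda$ is a compact subset of $\R^m$ that lies in no hyperplane and no $(m-1)$-sphere.

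Let $x_0\in\Lambda$ be the attracting fixed point of a loxodromic element of $\Gamma$. With $\xi=(y-x_0)/|y-x_0|$, define the symmetric matrix
\[
M_r=\int_{|y-x_0|>2r}\frac{\delta\,\xi\xi^{\mathsf T}-1}{|y-x_0|^\delta}\dd\mu(y).
\]
Then $\|M_r\|\lesssim\log(1/r)$ for small $r$. Since $\delta<m$,
\begin{equation}\label{eq:tr}
\operatorname{tr}M_r=(\delta-m)\int_{|y-x_0|>2r}|y-x_0|^{-\delta}\dd\mu(y)\longrightarrow-\infty\qquad\text{as }r\to0.
\end{equation}
We will show that $M_r$ stays bounded along a sequence $r\to0$.

\emph{Step 1: expansion of the cocycle.} If $\gamma\in\Gamma$ and $z=\gamma^{-1}\infty$ is finite, then for some $c_\gamma>0$,
\begin{equation}\label{eq:mobius}
|\gamma x-\gamma y|=\frac{c_\gamma|x-y|}{|x-z||y-z|}.
\end{equation}
Taking $U'=\Lambda$ in \eqref{eq:W} gives
\[
W_\gamma(x)=\int_\Lambda\Psi(x,y)\dd\mu(y),\qquad\Psi(x,y)=\frac{\psi(x,y)}{|x-y|^\delta},\qquad\psi(x,y)=1-\frac{|x-z|^\delta}{|y-z|^\delta}.
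\]
Fix $\epsilon>0$ and let $z$ range over a bounded set with $|z-x_0|\ge2\epsilon$. Put $u_z=\delta(x_0-z)/|x_0-z|^2$. We claim that, uniformly in $z$,
\begin{equation}\label{eq:expansion}
W_\gamma(x)-W_\gamma(x_0)=\langle M_ru_z,x-x_0\rangle+O(r),\qquad x\in\Lambda,\ |x-x_0|\le r<\epsilon/2.
\end{equation}

For $x,y$ within $\epsilon$ of $x_0$, the function $\psi$ is smooth with uniformly bounded derivatives and vanishes on the diagonal. So $|\Psi|\lesssim|x-y|^{1-\delta}$ there, and by \eqref{eq:annuli} the region $|y-x_0|\le2r$ contributes $O(r)$.

For $2r<|y-x_0|\le\epsilon$, we have $\psi(x_0,y)=\langle u_z,y-x_0\rangle+O(|y-x_0|^2)$ and $\nabla_x\psi(x_0,y)=-u_z+O(|y-x_0|)$. Hence
\[
\nabla_x\Psi(x_0,y)=\frac{(\delta\,\xi\xi^{\mathsf T}-1)u_z}{|y-x_0|^\delta}+O(|y-x_0|^{1-\delta}).
\]
The Hessian of $\Psi(\cdot,y)$ is $O(|y-x_0|^{-\delta-1})$ on the segment from $x_0$ to $x$. By Taylor's formula and \eqref{eq:annuli}, this region contributes $\langle M_ru_z,x-x_0\rangle+O(r)$.

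For $|y-x_0|>\epsilon$, write $\Psi=|x-y|^{-\delta}-|y-z|^{-\delta}(|x-z|/|x-y|)^\delta$. The gradient in $x$ of the last factor is $O(|y-z|)$, because
\[
\left|\frac{x-z}{|x-z|^2}-\frac{x-y}{|x-y|^2}\right|=\frac{|y-z|}{|x-z||x-y|}.
\]
So $|\nabla_x\Psi|\lesssim1+|y-z|^{1-\delta}$. This has uniformly bounded integral, since $\mu(B(z,s))\lesssim s^\delta$ for all $z\in\R^m$. The last region thus contributes $O(r)$, and \eqref{eq:expansion} is proved.

\emph{Step 2: use of the lattice condition.} Let $b\in\Lambda\setminus\{x_0\}$ and choose $\gamma_k\in\Gamma$ with $z_k=\gamma_k^{-1}\infty\to b$. Applying \eqref{eq:mobius} to the points $x_0$ and $b$ shows that $c_{\gamma_k}\lesssim|b-z_k|\to0$. So $|\gamma_kx-\gamma_kx_0|\to0$ for $x\ne b$, and hence $g(\gamma_kx)/g(\gamma_kx_0)\to1$. Now \eqref{eq:lattice} and \eqref{eq:expansion} give, for small $r$ and $x\in\Lambda$ with $|x-x_0|\le r$,
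\[
\frac{g(x_0)}{g(x)}=\exp\big(\ii\tau\langle M_ru_b,x-x_0\rangle+\ii\,O(r)\big),
\]
with constants depending on $b$. The left side does not depend on $b$. So for two points $b,b'$ the number $\tau\langle M_r(u_b-u_{b'}),x-x_0\rangle$ is within $O(r)$ of $2\pi\mathbb Z$. It is also $O(r\log(1/r))$, and therefore it is $O(r)$.

The map $b\mapsto u_b$ is a M\"obius transformation sending $x_0$ to infinity. Hence the vectors $u_b$ lie in no affine hyperplane, and finitely many of their differences span $\R^m$. We conclude that
\begin{equation}\label{eq:bounded}
|M_r(x-x_0)|\lesssim r,\qquad x\in\Lambda,\ |x-x_0|\le r .
\end{equation}

\emph{Step 3: conclusion.} Choose a M\"obius map $\phi$ with $\phi(0)=x_0$ that conjugates our loxodromic element to a linear map $aO$, with $0<a<1$ and $O$ orthogonal. Since $\Lambda$ lies in no hyperplane or sphere, $\phi^{-1}\Lambda$ contains a basis $v_1,\dots,v_m$ of $\R^m$. The points
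\[
\phi(a^kO^kv_j)=x_0+a^k\phi'(0)O^kv_j+O(a^{2k})
\]
belong to $\Lambda$. Apply \eqref{eq:bounded} to them with $r=Ca^k$, for a suitable constant $C$. This gives $|M_r\phi'(0)O^kv_j|\lesssim1+a^k\|M_r\|\lesssim1$ for every $j$. Hence $\|M_r\|\lesssim1$ along this sequence, contradicting \eqref{eq:tr}.
\end{proof}

\begin{remark}
The Julia set of a hyperbolic rational map, with its Hausdorff measure, is also conformally self-similar and minimal. Theorem \ref{thm:exact} therefore gives $N(\lambda)\simeq e^{t_0\lambda}$ for it. We have not decided whether such a set can be lattice.
\end{remark}

\end{document}
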